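\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}

\title{Sharp Exponents in the Boundary Pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ Regularity for Fully Nonlinear Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
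We study the range of $\alpha$ in the boundary pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for fully nonlinear equations with ellipticity ratio $K$. In the plane, the $C^{1,\alpha}$ regularity for the Pucci class holds if and only if $\alpha<\alpha_*(K)$, where $\alpha_*(K)\sim 3/K$ is the root of an explicit equation. The best planar $C^{2,\alpha}$ exponent for $F(D^2u)=0$ is of order $K^{-1/2}$, so for large $K$ it is far above Krylov's exponent. In every dimension, both best exponents equal $1-\frac2\pi(K-1)+O((K-1)^2)$ as $K\to1$. No convexity of $F$ is assumed.
\end{abstract}

\begin{keyword}
Boundary regularity \sep Sharp H\"older exponent \sep Fully nonlinear elliptic equation \sep Viscosity solution

\MSC[2020] 35B65 \sep 35J25 \sep 35J60 \sep 35D40
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{S1}

Boundary regularity for fully nonlinear elliptic equations goes back to Krylov \cite{Kr}, who showed that a function in the Pucci class which vanishes on a flat boundary is $C^{1,\alpha_1}$ there. Applying this estimate to tangential derivatives, Silvestre and Sirakov \cite{SS} obtained a boundary $C^{2,\alpha_2}$ expansion for $F(D^2u)=0$ with $F$ not necessarily convex. Lian and Zhang \cite{LZ} then proved the pointwise theorems: for $k=1,2$ and $\alpha<\alpha_k$, the solution is $C^{k,\alpha}$ at a boundary point as soon as the domain and the data have the matching regularity at that single point. Lower order terms, Dini conditions and higher derivatives were treated by Lian, Wang and Zhang \cite{LWZ}. In these works $\alpha_1$ and $\alpha_2$ come from the Harnack inequality, and their size is not determined.

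Explicit exponents, in terms of the ellipticity ratio $K$, are known in the plane. There Baernstein and Kovalev \cite{BK} improved Morrey's interior $C^{1,1/K}$ estimate for linear equations with measurable coefficients, and Hou and Zhu \cite{HoZ} recently raised the exponent further, to about $1.44/K$ for large $K$. These results reach a flat boundary by odd reflection, but they are not sharp. For $F(D^2u)=0$, explicit interior $C^{2,\alpha}$ exponents were given by Goffi \cite{Go}, and the exponent $3/(2K+1)$ follows from the work of Huang and Zhu \cite{HuZ} on autonomous Beltrami equations. All of these exponents are of order $1/K$. In higher dimensions, Kim and Lee \cite{KL} gave quantitative bounds for the Krylov--Safonov and Evans--Krylov exponents when $K$ is close to $1$.

In this paper, we find the exact range of $\alpha$ in the planar $C^{1,\alpha}$ theorem of \cite{LZ}. We show that the range in the planar $C^{2,\alpha}$ theorem has length of order $K^{-1/2}$ rather than $K^{-1}$. In every dimension, we give an explicit range for both theorems which is sharp to first order at $K=1$.

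By the perturbation theory of \cite{LZ} and a blow-up in the manner of Simon \cite{Si}, it is enough to prove Liouville theorems in a half space. For the $C^{1,\alpha}$ regularity we compare the solution at two points of equal height. This is a form of the Ishii--Lions method \cite{IL}, or of coupling by reflection \cite{LR}. The use of an odd solution as the optimal modulus of continuity follows Andrews and Clutterbuck \cite{AC}. Nothing is lost in the plane, because the normalized coefficient matrices form a convex disc in a suitable complex parameter. For the $C^{2,\alpha}$ regularity we replace the two points by two intervals of variable length, an idea related to Baernstein's star function \cite{Ba}. This lets us compare the solution with all the quadratic solutions of the same equation.

We use the following pointwise notions, taken from \cite{LZ}.

\begin{definition}
A function $f$ on a bounded set $A\ni0$ belongs to $C^{k,\alpha}(0)$ if $|f(x)-P(x)|\le N|x|^{k+\alpha}$ on $A$ for some constant $N$ and some polynomial $P$ of degree at most $k$. Fixing such a pair, we write $\|f\|_{C^{k,\alpha}(0)}=\|P\|+N$, where $\|P\|=\sum_m|D^mP(0)|$.
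\end{definition}

\begin{definition}
For a bounded domain $\Omega$ with $0\in\partial\Omega$, we write $\partial\Omega\in C^{k,\alpha}(0)$ if, after a rotation,
\begin{align*}
B_1\cap\{x_n>P(x')+N|x'|^{k+\alpha}\}&\subset\Omega,\\
B_1\cap\{x_n<P(x')-N|x'|^{k+\alpha}\}&\subset\Omega^c,
\end{align*}
where $P$ is a polynomial of degree at most $k$ with $P(0)=|DP(0)|=0$. We put $\|\partial\Omega\|_{C^{k,\alpha}(0)}=\|P\|+N$.
\end{definition}

Solutions are understood in the viscosity sense \cite{CC,CCKS}. We denote by $M^\pm$ the Pucci operators with constants $0<\lambda<\Lambda$, and by $S(\lambda,\Lambda,f)$ the Pucci class. Every operator $F$ below satisfies
\begin{equation}\label{e.ell}
M^-(X-Y)\le F(X)-F(Y)\le M^+(X-Y)
\end{equation}
for all symmetric matrices $X,Y$. Let $n\ge2$ and $K=\Lambda/\lambda>1$. Let $\alpha_*=\alpha_*(K)$ be the unique root in $(0,1)$ (see Lemma \ref{l.Phi}) of
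\begin{equation}\label{e.star}
\frac{(1-\alpha)\sqrt K}{\sqrt{(1+\alpha K)(K+\alpha)}}\,
\arctan\sqrt{\frac{K+\alpha}{1+\alpha K}}
=\frac\pi4-\arctan\frac1{\sqrt K},
\end{equation}
and set
\[
\beta_n=\alpha_*-(n-2)(K-1)^2,\qquad
\alpha^\sharp=\frac{\arctan(1/\sqrt K)}{\arctan\sqrt K}.
\]

Our first result concerns the $C^{1,\alpha}$ regularity.

\begin{theorem}\label{t.1}
Let $0<\alpha<\beta_n$, $\partial\Omega\in C^{1,\alpha}(0)$ and
\[
\left\{\begin{aligned}
&u\in S(\lambda,\Lambda,f)&&\text{in }\Omega\cap B_1;\\
&u=g&&\text{on }\partial\Omega\cap B_1,
\end{aligned}\right.
\]
with $g\in C^{1,\alpha}(0)$ and $\|f\|_{L^n(\Omega\cap B_r)}\le N_fr^\alpha$ for $0<r<1$. Then some affine function $L$ satisfies
\[
\|L\|+\sup_{x\in\Omega\cap B_{r_1}}\frac{|u(x)-L(x)|}{|x|^{1+\alpha}}
\le C\left(\|u\|_{L^\infty(\Omega\cap B_1)}+N_f+\|g\|_{C^{1,\alpha}(0)}\right),
\]
with $C$ and $r_1>0$ determined by $n,\lambda,\Lambda,\alpha$ and $\|\partial\Omega\|_{C^{1,\alpha}(0)}$.

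For $\alpha_*\le\alpha<1$ the same hypotheses do not imply $u\in C^{1,\alpha}(0)$, even if $\Omega=B_1^+$ and $g=0$. In particular, for $n=2$ the regularity holds if and only if $\alpha<\alpha_*$.
\end{theorem}

\begin{remark}
The number $1+\alpha_*$ is the degree of the positive homogeneous solution of $M^+(D^2\Phi)=0$ in a quadrant, which is known from Leoni \cite{Le}. Homogeneous examples were already used in \cite{BK} to limit the interior exponent. The new part of Theorem \ref{t.1} is the estimate. The conjecture of \cite{BK} on the best \emph{interior} exponent is not settled here.
\end{remark}

Our second result concerns the $C^{2,\alpha}$ regularity.

\begin{theorem}\label{t.2}
Assume that
\begin{equation}\label{e.range}
0<\alpha<\beta_n,\qquad\text{or}\qquad n=2\ \text{ and }\ 0<\alpha\le\frac{\sqrt K}{65(K+1)}.
\end{equation}
Let $F(0)=0$, $\partial\Omega\in C^{2,\alpha}(0)$ and
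\[
\left\{\begin{aligned}
&F(D^2u)=f&&\text{in }\Omega\cap B_1;\\
&u=g&&\text{on }\partial\Omega\cap B_1,
\end{aligned}\right.
\]
with $f\in C^{\alpha}(0)$ and $g\in C^{2,\alpha}(0)$. Then some polynomial $P$ of degree at most two satisfies
\[
\|P\|+\sup_{x\in\Omega\cap B_{r_1}}\frac{|u(x)-P(x)|}{|x|^{2+\alpha}}
\le C\left(\|u\|_{L^\infty(\Omega\cap B_1)}+\|f\|_{C^\alpha(0)}+\|g\|_{C^{2,\alpha}(0)}\right),
\]
with $C$ and $r_1>0$ determined by $n,\lambda,\Lambda,\alpha$ and $\|\partial\Omega\|_{C^{2,\alpha}(0)}$.

For $\alpha^\sharp<\alpha<1$ the same hypotheses do not imply $u\in C^{2,\alpha}(0)$, even if $F$ is convex, $\Omega=B_1^+$ and $f=g=0$.
\end{theorem}

Let $\bar\alpha_1(n,K)$ and $\bar\alpha_2(n,K)$ be the suprema of the $\alpha\in(0,1)$ for which the estimates of Theorem \ref{t.1} and Theorem \ref{t.2}, respectively, are true.

\begin{corollary}\label{c.1}
\begin{enumerate}
\item[(i)] $\bar\alpha_1(2,K)=\alpha_*(K)$, and $K\alpha_*(K)\to3$ as $K\to\infty$.
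\item[(ii)] $\frac1{130}K^{-1/2}\le\bar\alpha_2(2,K)\le\frac4\pi K^{-1/2}$ for all $K>1$.
\item[(iii)] For each $n\ge2$ and $k=1,2$, we have $\bar\alpha_k(n,K)=1-\frac2\pi(K-1)+O((K-1)^2)$ as $K\to1$.
\end{enumerate}
\end{corollary}

\begin{remark}
By (i) and (ii), Theorem \ref{t.2} cannot be obtained for large $K$ by applying Krylov's estimate to tangential derivatives, even with its best exponent. We do not find the exact value of $\bar\alpha_2(2,K)$, although the bounds are close for moderate $K$; for example, $0.641<\bar\alpha_2(2,2)<0.645$. If $n\ge3$ and $K$ is so large that $\beta_n\le0$, our estimates add nothing to those of \cite{LZ}.
\end{remark}

Section \ref{S2} reduces both estimates to Liouville theorems and constructs $\Phi$. Theorem \ref{t.1} is proved in Section \ref{S3}, and Theorem \ref{t.2} and Corollary \ref{c.1} in Section \ref{S4}.

\begin{notation}
\leavevmode
\begin{enumerate}
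\item $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$, $B_r^+(z)=B_r(z)\cap\R^n_+$ and $B_r^+=B_r^+(0)$. The center $z$ always lies on $\{x_n=0\}$.
\item If $G$ is a half ball or $\R^n_+$, then $\U_1(G)$ is the set of $u\in S(\lambda,\Lambda,0)$ in $G$ which vanish continuously on the flat boundary. $\U_2(G)$ is the set of solutions of $F(D^2u)=0$ in $G$ with the same boundary condition, where $F$ is any operator satisfying \eqref{e.ell}. Here $F(0)\ne0$ is allowed.
\item $\PP_1=\{ax_n:a\in\R\}$ and $\PP_2=\{(a+b\cdot x)x_n:a\in\R,\ b\in\R^n\}$. The class $\U_k$ is preserved by dilations, tangential translations, multiplication by constants and subtraction of elements of $\PP_k$.
\item $E_k(u,z,r)=\min_{P\in\PP_k}\|u-P\|_{L^\infty(B_r^+(z))}$.
\item $\sigma=2\sqrt K/(K+1)\in(0,1)$.
\end{enumerate}
\end{notation}

\section{Preliminaries}\label{S2}

We begin with two known lemmas. The first is the content of the two main theorems of \cite{LZ}. They are proved there for every $\alpha$ below the exponent of the corresponding flat estimate, which is the hypothesis below.

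\begin{lemma}[\cite{LZ}]\label{l.LZ}
Let $k\in\{1,2\}$ and $0<\beta<1$. Suppose there is a constant $C$ such that for every $u\in\U_k(B_1^+)$ with $|u|\le1$ one can find $P\in\PP_k$ with
\begin{equation}\label{e.flat}
\|P\|\le C,\qquad |u(x)-P(x)|\le C|x|^{k+\beta}\quad\text{in }B_{1/2}^+,
\end{equation}
and with $F(D^2P)=0$ if $k=2$. Then the estimate of Theorem \ref{t.1} (if $k=1$) or of Theorem \ref{t.2} (if $k=2$) holds for all $0<\alpha<\beta$.
\end{lemma}

\begin{lemma}\label{l.known}
The following hold with $C=C(n,\lambda,\Lambda)$.
\begin{enumerate}
\item[(i)] A uniformly bounded sequence in $\U_k(B_2^+)$ has a subsequence converging uniformly on $\overline{B_1^+}$ to an element of $\U_k(B_1^+)$. For $k=2$ the operators converge locally uniformly as well.
\item[(ii)] If $u\in\U_2(B_2^+)$, then $\|u\|_{C^1(\overline{B_1^+})}\le C\|u\|_{L^\infty(B_2^+)}$ and $\partial_iu\in\U_1(B_1^+)$ for $i<n$.
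\item[(iii)] If moreover $n=2$, then $u\in C^2(B_2^+)$ and $\|D^2u\|_{L^\infty(B_1^+)}\le C\|u\|_{L^\infty(B_2^+)}$.
\end{enumerate}
\end{lemma}

Indeed, touching $u\in\U_2(B_2^+)$ from both sides by paraboloids gives $|F(0)|\le C\|u\|_{L^\infty}$, and subtracting a multiple of $x_n^2$ reduces us to $F(0)=0$. Then (i) follows from the H\"older estimate up to the boundary and the stability of viscosity solutions \cite[Chapters 2 and 4]{CC}. For (ii) see \cite{SS} and \cite[Chapter 5]{CC}. Part (iii) combines the boundary expansion \cite[Lemma 4.1]{SS} with Nirenberg's interior $C^{2,\alpha}$ estimate in the plane (\cite{Ni}; see also \cite[Chapter 4]{FR}).

Next we reduce \eqref{e.flat} to a Liouville theorem. It will be important that the growth condition is uniform in the center.

\begin{lemma}\label{l.blow}
Let $k\in\{1,2\}$ and $0<\beta<1$. Suppose that every $u\in\U_k(\R^n_+)$ with
\begin{equation}\label{e.growth}
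\sup_{z}\,\sup_{r\ge1}\,r^{-k-\beta}E_k(u,z,r)<\infty
\end{equation}
belongs to $\PP_k$. Then the hypothesis of Lemma \ref{l.LZ} holds.
\end{lemma}

\begin{proof}
Put $\gamma=k+\beta$ and $E=E_k$. We claim that $E(u,0,r)\le Cr^\gamma$ for $0<r\le1$ whenever $u\in\U_k(B_1^+)$ and $|u|\le1$. Otherwise there are such functions $u_j$ and radii $r_j\to0$ with $r_j^{-\gamma}E(u_j,0,r_j)\to\infty$. On the set $\{r\ge r_j,\ |z|+r\le1\}$ consider the bounded function
\[
q_j(z,r)=(1-|z|-r)^\gamma r^{-\gamma}E(u_j,z,r),
\]
and choose $(z_j,\rho_j)$ where it is at least half of its supremum. Then $q_j(z_j,\rho_j)\to\infty$. Since $E\le1$, the numbers $R_j=(1-|z_j|-\rho_j)/\rho_j$ tend to infinity.

Let $P_j$ realize $E(u_j,z_j,\rho_j)$ and set
\[
v_j(x)=\frac{(u_j-P_j)(z_j+\rho_jx)}{E(u_j,z_j,\rho_j)}.
\]
Then $v_j\in\U_k(B_{R_j}^+)$ and $\|v_j\|_{L^\infty(B_1^+)}=E(v_j,0,1)=1$. For fixed $z$ and $r\ge1$, and for large $j$,
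\[
E(v_j,z,r)\le2r^\gamma\Big(\frac{R_j}{R_j-|z|-r}\Big)^\gamma\le3r^\gamma.
\]
A polynomial realizing $E(v_j,0,r)$ is thus bounded by $1+3r^\gamma$ on $B_1^+$, so the $v_j$ are uniformly bounded on each $B_r^+$. By Lemma \ref{l.known}(i), a subsequence converges to some $v\in\U_k(\R^n_+)$ satisfying \eqref{e.growth} and $E(v,0,1)=1$. This contradicts the assumption and proves the claim.

Now let $P_m$ realize $E(u,0,2^{-m})$. By the claim, the coefficients of degree $i$ of $P_m$ and $P_{m+1}$ differ by at most $C2^{-m(\gamma-i)}$. Hence $P_m$ converges to some $P\in\PP_k$ satisfying \eqref{e.flat}. If $k=2$ and $ax_n$ is the linear part of $P$, the solutions $r^{-2}(u(rx)-arx_n)$ converge to $P-ax_n$ as $r\to0$. Therefore $F(D^2P)=0$.
\end{proof}

We now construct the extremal function. Its existence and the equation for its degree are contained in \cite{Le}. We give a short derivation because we also need its concavity in each variable. Let $Q=\{(h,t):h>0,\ t>0\}$.

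\begin{lemma}\label{l.Phi}
Equation \eqref{e.star} has exactly one root $\alpha_*$ in $(0,1)$. There is a function $\Phi\in C^\infty(\overline Q\setminus\{0\})$, homogeneous of degree $1+\alpha_*$, with $\Phi=0$ on $\partial Q$ and
\[
\Phi>0,\quad M^+(D^2\Phi)=0,\quad \Phi_{hh}\le0,\quad\Phi_{tt}\le0,\quad h\Phi_h\ge\alpha_*\Phi\qquad\text{in }Q.
\]
\end{lemma}

\begin{proof}
Put $\varphi_0=\arctan K^{-1/2}$, $m(\varphi)=\cos^2\varphi+K\sin^2\varphi$ and $q=(1-\alpha)K/(1+K)$. The left side of \eqref{e.star} equals
\[
\int_0^{\varphi_0}\frac{q}{m(\varphi)-q}\,d\varphi .
\]
It decreases strictly from $\arctan\sqrt K>\pi/4$ to $0$ as $\alpha$ goes from $0$ to $1$. This gives the first assertion. From now on $\alpha=\alpha_*$.

Let $\chi(\theta)$ solve $\chi'=q/m(\chi-\theta)$ with $\chi(0)=\varphi_0$, and put $\varphi=\chi-\theta$. Since $0<\chi'\le q<1$, the function $\varphi$ decreases, and $d\chi/d\varphi=-q/(m-q)$. By \eqref{e.star}, $\chi$ has increased by $\pi/2-2\varphi_0$ when $\varphi$ reaches $-\varphi_0$, and at that moment $\theta=\pi/2$. Thus, as $\theta$ runs over $[0,\pi/2]$,
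\begin{equation}\label{e.angles}
\varphi\text{ decreases from }\varphi_0\text{ to }-\varphi_0,\qquad
\chi\text{ increases from }\varphi_0\text{ to }\tfrac\pi2-\varphi_0.
\end{equation}

Let $\rho(\theta)>0$ solve $\rho'/\rho=((1+K)\chi'+\alpha-1)\tan\varphi$. In polar coordinates $(r,\theta)$ on $Q$, define
\[
H=r^{\alpha-1}\rho\,(e\otimes e-K\,e^\perp\otimes e^\perp),\qquad e=(\cos\chi,\sin\chi),\quad e^\perp=(-\sin\chi,\cos\chi).
\]
The rows of $H$ are curl free if and only if $(\partial_\theta H)e_r=(\alpha-1)He_\theta$. In the basis $e,e^\perp$ this reads
\begin{align*}
(\rho'/\rho)\cos\varphi-(1+K)\chi'\sin\varphi&=(\alpha-1)\sin\varphi,\\
K(\rho'/\rho)\sin\varphi+(1+K)\chi'\cos\varphi&=(1-\alpha)K\cos\varphi.
\end{align*}
The first identity is the equation for $\rho$, and the second then reduces to the equation for $\chi$. By homogeneity, $H$ is therefore the Hessian of
\[
\Phi=\frac{r^2\,He_r\cdot e_r}{\alpha(1+\alpha)}=\frac{r^{1+\alpha}\rho\,(\cos^2\varphi-K\sin^2\varphi)}{\alpha(1+\alpha)}.
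\]
Clearly $M^+(H)=0$. By \eqref{e.angles}, $\Phi$ is positive in $Q$ and vanishes on $\partial Q$. The derivatives $\Phi_{hh}$ and $\Phi_{tt}$ are positive multiples of $\cos^2\chi-K\sin^2\chi$ and $\sin^2\chi-K\cos^2\chi$, which are nonpositive by \eqref{e.angles}. Concavity in $t$ gives $t\Phi_t\le\Phi$, and Euler's identity then gives $h\Phi_h\ge\alpha\Phi$.
\end{proof}

Finally, we parametrize planar coefficient matrices by complex numbers. For a symmetric $2\times2$ matrix $X$ and $\mu\in\mathbb C$, put
\[
X[\mu]=X_{11}|\mu|^2+2X_{12}\re\mu+X_{22},\qquad
\D=\{\mu\in\mathbb C:\sigma(1+|\mu|^2)\le2\im\mu\}.
\]
The set $\D$ is a closed disc, symmetric under $\mu\mapsto-\bar\mu$, and
\begin{equation}\label{e.disc}
\im\mu\ge K^{-1/2},\qquad \im\mu\ge\sigma|\mu|\qquad\text{for }\mu\in\D.
\end{equation}
Every positive definite $2\times2$ matrix is a multiple of exactly one matrix
\[
a_\mu=\begin{pmatrix}|\mu|^2&\re\mu\\ \re\mu&1\end{pmatrix},\qquad \im\mu>0,
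\]
and $\tr(a_\mu X)=X[\mu]$. The ratio of the eigenvalues of $a_\mu$ is at most $K$ if and only if $\sigma\tr a_\mu\le2\sqrt{\det a_\mu}$, that is, if and only if $\mu\in\D$. Consequently,
\begin{align}
M^+(X)\le0\ &\Longrightarrow\ X[\mu]\le0\ \text{ for all }\mu\in\D,\label{e.all}\\
M^-(X)\le0\le M^+(X)\ &\Longrightarrow\ X[\mu]=0\ \text{ for some }\mu\in\D.\label{e.some}
\end{align}

\section{Boundary $C^{1,\alpha}$ regularity}\label{S3}

We will show that a solution in $\R^n_+$ with slow growth does not depend on $x'$. The first step is to choose suitable square roots of the coefficient matrices. Let $\mathcal A$ be the set of symmetric $n\times n$ matrices $a$ with $\lambda I\le a\le\Lambda I$.

\begin{lemma}\label{l.root}
There is a continuous map $a\mapsto T=T(a)$ on $\mathcal A$ such that $TT^{\mathsf T}=a/a_{nn}$ and the rows $T_j$ of $T$ satisfy
\[
T_n=e_n,\qquad T_1=de_1+se_n\ \text{ with }s+id\in\D,
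\]
and $|T_j-e_j|^2\le(K-1)^2/K$ for $1<j<n$.
\end{lemma}

\begin{proof}
Take the Cholesky factor of $a/a_{nn}$ with the indices ordered as $n,1,2,\dots,n-1$. Then $T_n=e_n$ and $T_1=de_1+se_n$ with $d>0$. The principal submatrix of $a/a_{nn}$ with indices $1,n$ is $a_{s+id}$, so $s+id\in\D$.

For $1<j<n$, let $b$ be the principal submatrix of $a/a_{nn}$ with indices $n,1,\dots,j$, and let $\tau=T_{jj}>0$. Then $(b^{-1})_{jj}=\tau^{-2}$. The spectrum of $b$ lies in $[K^{-1},K]$, so $b+b^{-1}\le(K+K^{-1})I$. Since $\tau^{-2}+2\tau\ge3$,
\[
|T_j-e_j|^2=b_{jj}-2\tau+1\le K+K^{-1}+1-\tau^{-2}-2\tau\le K+K^{-1}-2.\qedhere
\]
\end{proof}

\begin{lemma}\label{l.two}
Let $u\in S(\lambda,\Lambda,0)$ in $\R^n_+$. Suppose that $u(x',t)-u(y',t)-\phi(x',y',t)$ has a local maximum at a point with $t>0$, near which $\phi$ is $C^2$. Then there are $a,b\in\mathcal A$ such that, at this point,
\[
\sum_{i=1}^nD^2\phi\,\zeta_i\cdot\zeta_i\ge0,\qquad \zeta_i=\big((Te_i)',(\tilde Te_i)',\delta_{in}\big),
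\]
where $T=T(a)$ and $\tilde T=T(b)\operatorname{diag}(-1,1,\dots,1)$.
\end{lemma}

\begin{proof}
Adding a quartic term to $\phi$, we may assume that the maximum is strict. Put $\phi_m(x,y)=\phi(x',y',x_n)+m(x_n-y_n)^2$. For large $m$, the function $u(x)-u(y)-\phi_m$ has local maximum points converging to the given point. By the theorem on sums \cite[Theorem 3.2]{CIL}, there are symmetric matrices $X,Y$ with
\[
M^+(X)\ge0\ge M^-(Y),\qquad
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\phi_m+\frac1mI.
\]
Choose $a,b\in\mathcal A$ with $\tr(aX)\ge0\ge\tr(bY)$. Evaluate the matrix inequality on the vectors $(Te_i,\tilde Te_i)$ and sum over $i$. The left side is $\tr(aX)/a_{nn}-\tr(bY)/b_{nn}\ge0$. The term $m(x_n-y_n)^2$ contributes nothing, because $T$ and $\tilde T$ have the same last row. It remains to let $m\to\infty$ along a subsequence on which $a$ and $b$ converge.
\end{proof}

Next we turn $\Phi$ into a strict barrier. Put $\kappa=(n-2)(K-1)^2$, $r=(h^2+t^2)^{1/2}$ and
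\[
\LL_\mu\psi=D^2\psi[\mu]+\kappa(\im\mu)^2\,\frac{\psi_h}{h}.
\]

\begin{lemma}\label{l.barrier}
Let $0<\beta<\beta_n$. There are $\gamma\in(1+\beta,2)$, $c>0$ and $\psi\in C(\overline Q)\cap C^\infty(Q)$ such that, in $Q$,
\[
\psi\ge cr^\gamma,\qquad\psi_h\ge0,\qquad \LL_\mu\psi\le-cr^{\gamma-2}\quad\text{for all }\mu\in\D.
\]
\end{lemma}

\begin{proof}
Choose $p\in(0,1)$ with $\beta<p\alpha_*<\alpha_*-\kappa$. Then choose $q\in(0,1-p)$ so that $\gamma=p(1+\alpha_*)+q>1+\beta$; note that $\gamma<2$. Let $\psi_0=\Phi^pt^q$. For $\mu=s+id\in\D$ put $X=(s\Phi_h+\Phi_t)/\Phi$ and $Y=d\,\Phi_h/\Phi$. Then
\[
\frac{D^2\psi_0[\mu]}{\psi_0}=p\,\frac{D^2\Phi[\mu]}{\Phi}-p(1-p)Y^2+\Big[\Big(pX+\frac qt\Big)^2-pX^2-\frac q{t^2}\Big].
\]
The first term is nonpositive by \eqref{e.all}. By the Cauchy--Schwarz inequality, the bracket is at most $-(1-p-q)q/t^2$. From $h\Phi_h\ge\alpha_*\Phi$ and \eqref{e.disc},
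\[
0\le\frac{d^2\,\partial_h\psi_0}{h\psi_0}\le\frac{pY^2}{\alpha_*},\qquad Y^2\ge\frac{\alpha_*^2}{Kh^2}.
\]
Since $\kappa/\alpha_*<1-p$, we obtain $\LL_\mu\psi_0\le-c_1\psi_0(h^{-2}+t^{-2})$ with $c_1>0$.

On the arc $r=1$, concavity in each variable gives $\Phi\ge ht\,\Phi(1,1)$. Hence $\psi_0\ge c_2ht$ and $\LL_\mu\psi_0\le-2c_1c_2$ there, with $c_2>0$. By homogeneity, $\LL_\mu\psi_0\le-2c_1c_2r^{\gamma-2}$ in $Q$. As $|\LL_\mu r^\gamma|\le Cr^{\gamma-2}$, we can take $\psi=\psi_0+cr^\gamma$ with $c$ small.
\end{proof}

\begin{theorem}\label{t.L1}
Let $0<\beta<\beta_n$. If $u\in\U_1(\R^n_+)$ satisfies \eqref{e.growth} with $k=1$, then $u\in\PP_1$.
\end{theorem}

\begin{proof}
Write $h=|x'-y'|/2$. Elements of $\PP_1$ do not depend on $x'$, so \eqref{e.growth} gives
\begin{equation}\label{e.osc}
|u(x',t)-u(y',t)|\le C(1+r)^{1+\beta}.
\end{equation}
Suppose that the left side is not identically zero. With $\psi$ from Lemma \ref{l.barrier}, we can fix $\varepsilon>0$ such that
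\[
\Theta=u(x',t)-u(y',t)-\varepsilon\psi(h,t)-\delta|x'|^2
\]
has a positive supremum for all small $\delta>0$. By \eqref{e.osc} and $\gamma>1+\beta$, we have $r\le R$ wherever $\Theta>0$, with $R$ independent of $\delta$. So the supremum is attained, and $h>0$, $t>0$ at the maximum point. After an orthogonal change of the tangential variables, $x'-y'=2he_1$ there.

Apply Lemma \ref{l.two} and put $N_j=(T_j-\tilde T_j)/2$. We get
\[
0\le\varepsilon\Big(\psi_{hh}|N_1|^2+2\psi_{ht}\,N_1\cdot e_n+\psi_{tt}+\frac{\psi_h}h\sum_{1<j<n}|N_j|^2\Big)+2(n-1)K\delta.
\]
Let $\mu_a,\mu_b\in\D$ be the numbers attached to $a,b$ by Lemma \ref{l.root}. Then $N_1=de_1+se_n$, where
\[
\mu=s+id=\tfrac12(\mu_a-\bar\mu_b).
\]
Since $\D$ is convex and symmetric, $\mu\in\D$. Moreover, Lemma \ref{l.root} and \eqref{e.disc} give $\sum_{1<j<n}|N_j|^2\le\kappa/K\le\kappa d^2$. Therefore
\[
0\le\varepsilon\LL_\mu\psi+2(n-1)K\delta\le-c\varepsilon R^{\gamma-2}+2(n-1)K\delta,
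\]
which is false for small $\delta$. Hence $u$ depends only on $x_n$. The equation then makes $u$ affine, so $u\in\PP_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t.1}]
Choose $\beta\in(\alpha,\beta_n)$. The estimate follows from Theorem \ref{t.L1}, Lemma \ref{l.blow} and Lemma \ref{l.LZ}.

For the second assertion, let $v(x)=\operatorname{sgn}(x_1)\Phi(|x_1|,x_n)$. Then $v\in W^{2,\infty}_{\rm loc}(\R^n_+)$, $v=0$ on $\{x_n=0\}$, and $\tr(aD^2v)=0$ almost everywhere for some measurable $a$ with values in $\mathcal A$. Strong solutions are viscosity solutions \cite{CCKS}, so $v\in S(\lambda,\Lambda,0)$. By homogeneity, $v\notin C^{1,\alpha}(0)$ for $\alpha>\alpha_*$.

For $\alpha=\alpha_*$, take $u=v\log|x|$ and $f=\tr(aD^2u)$. The logarithmic term in $f$ vanishes, so $|f|\le C|x|^{\alpha_*-1}$ and $\|f\|_{L^n(B_r^+)}\le Cr^{\alpha_*}$. Thus $u$ satisfies the hypotheses, but $u\notin C^{1,\alpha_*}(0)$.
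\end{proof}

\section{Boundary $C^{2,\alpha}$ regularity}\label{S4}

The first range in \eqref{e.range} will follow by applying Theorem \ref{t.L1} to tangential derivatives. For the second range we use the equation $F(D^2u)=0$ in two further ways. Comparing $u$ with its translates, we show that averages of the tangential derivative over intervals of length $2l$ improve a given modulus of continuity by a multiple of $l$. Comparing $u$ with quadratic solutions, we then pass this gain from $l=\sigma$ down to $l=0$.

When $n=2$, we write points as $(x,t)$. For $u\in\U_2(\R^2_+)$ put
\[
w=u_x,\qquad V(h,t)=\frac12\sup_{x\in\R}|w(x+h,t)-w(x-h,t)|.
\]
By Lemma \ref{l.known}, $u\in C^2(\R^2_+)$, and $w$ vanishes continuously on $\{t=0\}$.

\begin{lemma}\label{l.decay}
Let $u\in\U_2(\R^2_+)$ and $N,h_0,t_0>0$. If $V(h,t)\le N\sqrt{ht}$ for $0\le h\le6h_0$ and $0\le t\le6t_0$, then
\[
V(h_0,t_0)\le\Big(1-\frac\sigma{72}\Big)N\sqrt{h_0t_0}.
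\]
\end{lemma}

\begin{proof}
\emph{Normalization.} Let $\Sigma=\{X:F(X)=0\}$ and $\D'=\D$. By \eqref{e.ell}, \eqref{e.some} and \eqref{e.disc}:
\begin{enumerate}
\item[(a)] $D^2u$ takes its values in $\Sigma$, and every pair of real numbers equals $(X_{11},X_{12})$ for some $X\in\Sigma$;
\item[(b)] for any $X,Y\in\Sigma$ there is $\mu\in\D'$ with $(X-Y)[\mu]=0$;
\item[(c)] $\D'$ is compact, and $\im\mu\ge\sigma|\mu|>0$ on $\D'$.
\end{enumerate}
Replace $u$ by $\pm u(h_0x,t_0t)/(Nh_0\sqrt{h_0t_0})$. Then (a)--(c) still hold, with the correspondingly transformed set $\Sigma$ and with $\D'=(t_0/h_0)\D$. We use the equation only through (a)--(c). So we may assume that $V\le\sqrt{ht}$ on $[0,6]^2$, and it suffices to prove
\begin{equation}\label{e.goal}
w(x+1,1)-w(x-1,1)\le2-\sigma/36\qquad\text{for all }x.
\end{equation}

Define
\[
W(x,l,t)=\frac12\int_{-1}^1w(x+\tau l,t)\,d\tau .
\]
For $l>0$ this equals $(u(x+l,t)-u(x-l,t))/(2l)$. Hence $W$ is $C^2$ where $l,t>0$. Also $W$ is $C^1$ where $t>0$, and $W_l(x,0,t)=0$. Given $x_1,x_2\in\R$ and $l_1,l_2\ge0$, put
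\[
h=\frac{x_1-x_2}2,\qquad l=\frac{l_1+l_2}2,\qquad Z=h+t-W(x_1,l_1,t)+W(x_2,l_2,t).
\]
We work in the region $l\le1$, $l\le h\le4$, $0\le t\le6$. Pairing the points $x_1+\tau l_1$ and $x_2-\tau l_2$, we get
\[
|Z-h-t|\le\int_{-1}^1\sqrt{(h+\tau l)t}\,d\tau\le2\sqrt{ht}.
\]
Thus $Z$ is bounded and $Z\ge(\sqrt h-\sqrt t)^2\ge0$. For $h=l$ the integral equals $\frac{4\sqrt2}3\sqrt{lt}\le t+\frac89l$. Therefore
\begin{equation}\label{e.faces}
Z\ge l/9\ \text{ if }h=l,\qquad Z=h\ \text{ if }t=0,\qquad Z\ge1/5\ \text{ if }t=6.
\end{equation}

Below, $\partial$ denotes a first order operator with constant complex coefficients, and $\bar\partial$ is its conjugate. Since $\partial\bar\partial=(\re\partial)^2+(\im\partial)^2$, we have $\partial\bar\partial\phi\ge0$ at an interior minimum of a real $C^2$ function $\phi$.

\medskip
\emph{Step 1: intervals of fixed length.} We claim that
\begin{equation}\label{e.step1}
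Z\ge l/18\qquad\text{if }l\le1,\ \ l\le h\le2,\ \ 0\le t\le6.
\end{equation}
By continuity, we may fix $l_1,l_2>0$. Take $C_0>\max_{\D'}|\mu|^2$ and $\delta>0$. The function
\[
\phi=Z-\frac l9\Big(1-\frac h4\Big)+\delta(x_1^2-C_0t^2)
\]
of $(x_1,x_2,t)$ attains its minimum on $\{l\le h\le4,\ 0\le t\le6\}$. At any interior point, (a) and (b) give $\mu_1,\mu_2\in\D'$ with $D^2_{(x,t)}W(x_i,l_i,t)[\mu_i]=0$. For $\partial=\mu_1\partial_{x_1}+\mu_2\partial_{x_2}+\partial_t$ we then have, at that point,
\[
\partial\bar\partial\phi=2\delta(|\mu_1|^2-C_0)<0.
\]
So the minimum lies on the boundary, where $\phi\ge-36C_0\delta$ by \eqref{e.faces} and $Z\ge0$. Letting $\delta\to0$ proves \eqref{e.step1}.

\medskip
\emph{Step 2: an equation in the length variable.} We claim that at each point $(x,l,t)$ with $l,t>0$ there are $\xi,\nu\in\mathbb C$ such that, for $\partial=\xi\partial_x+\nu\partial_l+\partial_t$,
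\begin{equation}\label{e.step2}
\partial\bar\partial W+\frac{2|\nu|^2}{l}W_l=0,\qquad|\nu|\ge\sigma|\xi|,\qquad\nu\ne0.
\end{equation}
By (a), choose $X\in\Sigma$ with $X_{11}=W_x$ and $X_{12}=W_t$ at the given point. Let $U=u-\frac12(X_{11}x^2+2X_{12}xt+X_{22}t^2)$. Then, identically,
\begin{equation}\label{e.ident}
U(x+l,t)-U(x-l,t)=2l\,(W-X_{11}x-X_{12}t).
\end{equation}
By (b), there are $\mu_\pm\in\D'$ with $D^2U(x\pm l,t)[\mu_\pm]=0$ at the given point. Define $\xi$ and $\nu$ by
\[
\xi+\nu=\mu_+,\qquad\xi-\nu=\bar\mu_-.
\]
Since $Y[\bar\mu]=Y[\mu]$ for every $Y$, the operator $\partial\bar\partial$ annihilates the left side of \eqref{e.ident} at the point. By the choice of $X$, we have $\partial(W-X_{11}x-X_{12}t)=\nu W_l$ there. Hence $\partial\bar\partial$ of the right side equals $2l\,\partial\bar\partial W+4|\nu|^2W_l$, which gives the equation in \eqref{e.step2}. The other two assertions follow from (c):
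\[
|\nu|\ge\im\nu=\frac{\im\mu_++\im\mu_-}2\ge\sigma\,\frac{|\mu_+|+|\mu_-|}2\ge\sigma|\xi|.
\]

\medskip
\emph{Step 3: shrinking the intervals.} Let $G$ be the set of $(x_1,l_1,x_2,l_2,t)$ with
\[
l_1,l_2\ge0,\qquad l\le\sigma,\qquad l\le h\le2,\qquad0\le t\le6,
\]
and let
\[
\Psi=\frac1{36}\Big(\sigma h(2-h)+\frac{l_1^2+l_2^2}{5\sigma}+\frac l5\Big).
\]
We show that $Z\ge\Psi$ on $G$. Since $l_1^2+l_2^2\le4l^2\le4\sigma l$, we have $36\Psi\le\sigma h(2-h)+l$. Thus $\Psi\le l/18$ if $l=\sigma$ or $h=2$; $\Psi\le h/12$ if $h=l$ or $t=0$; and $\Psi\le1/18$ if $t=6$. By \eqref{e.faces} and \eqref{e.step1}, $Z\ge\Psi$ on these five faces.

Let $0<\delta<\sigma/360$, and suppose that $\phi=Z-\Psi+\delta x_1^2$ takes a negative value in $G$. Then it attains a negative minimum at a point off the five faces. This point has $l_1,l_2>0$, because $\partial_{l_i}\phi=-1/360$ where $l_i=0$. So it is an interior point.

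Let $\xi_i,\nu_i$ be given by Step 2 at $(x_i,l_i,t)$, and put
\[
\partial=\sum_{i=1}^2(\xi_i\partial_{x_i}+\nu_i\partial_{l_i})+\partial_t,\qquad
\LL=\partial\bar\partial+\sum_{i=1}^2\frac{2|\nu_i|^2}{l_i}\partial_{l_i}.
\]
Write $J=|\nu_1|^2+|\nu_2|^2>0$. At the minimum point, $\LL\phi\ge0$. On the other hand, \eqref{e.step2} gives $\LL Z=0$ and
\[
\LL(h^2)=\tfrac12|\xi_1-\xi_2|^2\le\frac J{\sigma^2},\qquad \LL(x_1^2)=2|\xi_1|^2\le\frac{2J}{\sigma^2}.
\]
Also $\LL h=0$, $\LL l\ge0$ and $\LL(l_1^2+l_2^2)=6J$. Hence
\[
\LL\phi\le-\frac1{36}\Big(\frac6{5\sigma}-\frac1\sigma\Big)J+\frac{2\delta J}{\sigma^2}
=\Big(\frac{2\delta}{\sigma}-\frac1{180}\Big)\frac J\sigma<0,
\]
a contradiction. Letting $\delta\to0$, we get $Z\ge\Psi$ on $G$. For $l_1=l_2=0$ and $h=t=1$ this is \eqref{e.goal}.
\end{proof}

\begin{theorem}\label{t.L2}
Assume that $0<\beta<\beta_n$, or that $n=2$ and $0<\beta<\sigma/(72\log6)$. If $u\in\U_2(\R^n_+)$ satisfies \eqref{e.growth} with $k=2$, then $u\in\PP_2$.
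\end{theorem}

\begin{proof}
We first show that $\partial_iu\in\PP_1$ for $i<n$. Given $z$ and $r\ge1$, let $P\in\PP_2$ realize $E_2(u,z,4r)$. Note that $\partial_iP\in\PP_1$ for $i<n$.

Suppose that $\beta<\beta_n$. Lemma \ref{l.known}(ii), rescaled and applied to $u-P$, gives $E_1(\partial_iu,z,r)\le Cr^{1+\beta}$. Since $\partial_iu\in\U_1(\R^n_+)$, Theorem \ref{t.L1} shows that $\partial_iu\in\PP_1$.

In the second case, Lemma \ref{l.known}(iii) gives $|D(w-P_x)|\le Cr^\beta$ in $B_{2r}^+(z)$. The function $w-P_x$ vanishes on $\{t=0\}$, and $P_x$ does not depend on $x$. As $z$ is arbitrary, $V(h,t)\le Cr^\beta\min(h,t)$ for $h,t\le r$. Thus
\[
\omega(r):=\sup_{0<h,t\le r}\frac{V(h,t)}{\sqrt{ht}}\le Cr^\beta\qquad\text{for }r\ge1.
\]
By Lemma \ref{l.decay}, $\omega(r)\le e^{-\sigma/72}\omega(6r)$. Iterating,
\[
\omega(r)\le Cr^\beta\big(6^\beta e^{-\sigma/72}\big)^m\to0\qquad\text{as }m\to\infty.
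\]
So $w$ depends only on $t$. Since $w\in\U_1(\R^2_+)$, it belongs to $\PP_1$.

In both cases $u=(b'\cdot x')x_n+v(x_n)$ for some $b'\in\R^{n-1}$ and some function $v$. By \eqref{e.ell}, there is $c$ such that $P_0=(b'\cdot x')x_n+cx_n^2$ solves $F(D^2P_0)=0$. Then $u-P_0\in\U_1(\R^n_+)$ depends only on $x_n$, so it belongs to $\PP_1$. Hence $u\in\PP_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t.2}]
We have $\sqrt K/(65(K+1))=\sigma/130$ and $72\log6<130$. So under \eqref{e.range} there is $\beta>\alpha$ to which Theorem \ref{t.L2} applies. The estimate follows from Lemma \ref{l.blow} and Lemma \ref{l.LZ}.

For the second assertion, let
\[
F(X)=\frac{\Lambda+\lambda}2\tr X+(\Lambda-\lambda)|X_{1n}|.
\]
This is the maximum of two linear operators with coefficients in $\mathcal A$, so it is convex and satisfies \eqref{e.ell}. Put $\vartheta=2\arctan\sqrt K$. Then $\cos\vartheta=-(\Lambda-\lambda)/(\Lambda+\lambda)$ and $(1+\alpha^\sharp)\vartheta=\pi$. For $x_n\ge0$ define
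\[
\zeta=|x_1|+e^{i\vartheta}x_n,\qquad u=\im\zeta^{2+\alpha^\sharp},\qquad0\le\arg\zeta\le\vartheta.
\]
Clearly $u=0$ on $\{x_n=0\}$. In $\{x_1>0\}$, the derivative $u_1$ is a multiple of $\im\zeta^{1+\alpha^\sharp}$, which vanishes at $x_1=0$. As $u$ is even in $x_1$, it follows that $u\in C^2(\R^n_+)$.

In $\{x_1>0\}$, the derivative $u_{1n}$ is a positive multiple of $\im(e^{i\vartheta}\zeta^{\alpha^\sharp})$. This is nonnegative, because the argument of $e^{i\vartheta}\zeta^{\alpha^\sharp}$ lies in $[\vartheta,\pi]$. Since $1-2e^{i\vartheta}\cos\vartheta+e^{2i\vartheta}=0$, we obtain there
\[
F(D^2u)=\frac{\Lambda+\lambda}2\,(u_{11}-2\cos\vartheta\,u_{1n}+u_{nn})=0.
\]
By symmetry and continuity, $F(D^2u)=0$ in $\R^n_+$. Finally, $u$ is nonzero and homogeneous of degree $2+\alpha^\sharp\in(2,3)$, so $u\notin C^{2,\alpha}(0)$ for $\alpha>\alpha^\sharp$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c.1}]
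The two theorems give
\[
\beta_n\le\bar\alpha_1(n,K)\le\alpha_*,\qquad\beta_n\le\bar\alpha_2(n,K)\le\alpha^\sharp,\qquad\bar\alpha_2(2,K)\ge\sigma/130.
\]
If $\alpha=c/K$ and $K\to\infty$, the two sides of \eqref{e.star} tend to $\pi/(2\sqrt{1+c})$ and $\pi/4$. The left side is decreasing in $\alpha$, so $K\alpha_*\to3$. Since $\beta_2=\alpha_*$, this proves (i). Part (ii) follows from $\sigma\ge K^{-1/2}$ and $\alpha^\sharp\le\frac4\pi K^{-1/2}$.

At $(\alpha,K)=(1,1)$, the linearization of \eqref{e.star} is $\frac\pi8(1-\alpha)=\frac14(K-1)$. By the implicit function theorem, $\alpha_*=1-\frac2\pi(K-1)+O((K-1)^2)$. The numbers $\beta_n$ and $\alpha^\sharp=\pi/(2\arctan\sqrt K)-1$ have the same expansion, which proves (iii).
\end{proof}

\end{document}
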